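# Longest Increasing Subsequences in Rectangles with Almost-Linear Preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rectangle LIS query asks for the maximum weight of an increasing subsequence whose positions and values lie in two given intervals. We show that, for every fixed $\varepsilon>0$, a sequence of $n$ weighted elements can be preprocessed deterministically in $O(n^{1+\varepsilon})$ time so that each query is answered exactly in $O(\log n)$ time. With other parameters, $n$ queries take $n\,2^{O(\sqrt{\log n})}$ time in total. The previous bound for computing $n$ answers was $\widetilde O(n^{3/2})$, even for unit weights. As consequences, we obtain a longest common subsequence oracle whose preprocessing is almost linear in the number of matches, and a data structure for maximum weight cliques among the objects in a circle that meet a query chord. We also prove that the Monge matrix of weighted range LIS has a core of size $\Theta(n\log n)$ in the worst case. No subquadratic bound was known, and a linear bound had not been ruled out.

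## 1 Introduction

A longest increasing subsequence (LIS) of $n$ numbers can be found in $O(n\log n)$ time [Fre75], and so can a heaviest one when the elements have weights. Geometrically, the sequence is a set of points in the plane, and an increasing subsequence is a *chain*: a list of points that increases strictly in both coordinates. Many applications need the optimum for many parts of one input. For example, comparing two substrings means finding a longest chain of matching pairs inside a rectangle. The same holds for finding a clique among the chords of a circle that join two given arcs.

In this paper we ask whether all axis-parallel rectangles can be handled in about the time needed to solve one instance. We show that they can, up to a subpolynomial factor and with arbitrary weights.

### 1.1 Related work

**Interval queries.** In *range LIS*, a query restricts only one coordinate. Tiskin solved the unweighted problem with $O(n\log^2 n)$ preprocessing time and $O(\log n)$ query time [Tis15]. Korogi recently obtained the same bounds with weights [Kor26]. Koo and Moschetti [KM26] obtained them for interval and quadrant queries in a more general problem on red and blue points, introduced by Moschetti, Polak and Schmidt [MPS26]. From this they derived $O(n\log^2 n)$-time algorithms for maximum weight clique in circle, circular-arc and circle trapezoid graphs. All these structures describe paths with one end on a fixed line.

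**Rectangle queries.** For a rectangle, both ends of the path are free. Karthik and Rahul answer $n$ unweighted queries in randomized time $\widetilde O(n^{3/2})$ plus the output size, and ask for a near-linear bound [KR24]. Di Gravina and Di Gregorio [GG26] give an unweighted structure with $O(n\log^3 n)$ preprocessing time and $O((k+1)\log^3 n)$ query time, where $k$ is the length of the answer. This is nearly optimal for listing the chain, but can take linear time when only its length is wanted. With weights, they give near-linear solutions for three-sided rectangles and for approximate answers. Their exact algorithm for $Q$ general rectangles takes $\widetilde O(n\sqrt Q+Q)$ time.

**Distance oracles.** Chains are paths in a planar grid graph [Sch98]. Planar graphs have almost optimal distance oracles based on Voronoi diagrams [Cab19, CGL+23, MP26]. For alignment grids, Charalampopoulos, Gawrychowski, Mozes and Weimann construct such an oracle in time almost linear in the number of vertices [CGMW21]. However, the grid of $n$ points has $\Theta(n^2)$ vertices.

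**Cores of Monge matrices.** Let $M[a,b]$ be the maximum weight of an increasing subsequence of the elements at positions $a,\dots,b$. The *core* of $M$ is the set of pairs $a<b$ for which
$$M[a,b]+M[a+1,b+1]\ne M[a,b+1]+M[a+1,b].$$
The size of the core governs the cost of storing and multiplying such matrices [Rus12, GGK25]. It is $O(n)$ for unit weights. For general weights, a subquadratic bound is left open in [MPS26], and [KM26] questions whether a linear bound holds.

### 1.2 Our contribution

All our algorithms are deterministic, and queries need not be known in advance. Points and objects have non-negative real weights, and $\varepsilon>0$ is an arbitrary constant.

**Theorem 1.** *A set of $n$ weighted points can be preprocessed in $O(n^{1+\varepsilon})$ time so that the maximum weight of a chain in any axis-parallel rectangle is found in $O(\log n)$ time. An optimal chain can then be listed in constant time per point.*

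The query time is optimal when coordinates are accessed by comparisons, since the answer can reveal the rank of a query coordinate. Table 1 compares our bounds with earlier ones.

| source | weights | preprocessing | query | total for $n$ queries |
|---|---|---|---|---|
| [CGMW21] | arbitrary | $n^{2+o(1)}$ | $\log^{2+o(1)}n$ | $n^{2+o(1)}$ |
| [GG26] | unit | $\widetilde O(n)$ | $\widetilde O(k+1)$ | $\widetilde O(n^2)$ |
| [GG26] | arbitrary | batched | batched | $\widetilde O(n^{3/2})$ |
| this paper | arbitrary | $O(n^{1+\varepsilon})$ | $O(\log n)$ | $O(n^{1+\varepsilon})$ |
| this paper | arbitrary | $n^{1+o(1)}$ | $\log^{1+o(1)}n$ | $n^{1+o(1)}$ |

*Table 1: Exact optimal values in rectangles. Here $k\le n$ is the length of an optimal chain.*

For the longest common subsequence (LCS), Theorem 1 handles all pairs of substrings in almost the time that the algorithm of Hunt and Szymanski [HS77] spends on one pair.

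**Corollary 2.** *Two strings of total length $n$ with $\mu$ matching pairs of positions can be preprocessed in $O(n\log n+\mu^{1+\varepsilon})$ time so that the LCS length of any substring of the first and any substring of the second is found in $O(\log n)$ time.*

We also solve the red-blue problem for all rectangles, which includes both query types of [KM26]. Call a set of red and blue points *compatible* if no red point in it exceeds a blue point in it in both coordinates. Write $\operatorname{mwcs}(X)$ for the largest weight of a compatible subset of $X$.

**Theorem 3.** *A set $X$ of $n$ weighted red and blue points can be preprocessed in $O(n^{1+\varepsilon})$ time so that $\operatorname{mwcs}(X\cap Q)$ is found in $O(\log n)$ time for any axis-parallel rectangle $Q$.*

The clique algorithm of [KM26] considers chords through one fixed point of the circle. Rectangle queries let both endpoints move. Recall that a circle trapezoid is the convex hull of two disjoint arcs.

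**Corollary 4.** *Weighted circle trapezoids or inscribed polygons, with $N$ distinct endpoints in total, can be preprocessed in $O(N^{1+\varepsilon})$ time for the following query. Given a chord that avoids these endpoints, return the maximum weight of a clique among the objects it meets. Each query takes $O(\log N)$ time.*

All these results reduce to one problem.

**Problem 5 (Heaviest paths in an implicit grid).** A *grid of size $n$* has vertices $(x,y)$ with *columns* $0\le x\le m$ and *rows* $0\le y<r$, where $m,r\le n$. Each *slab* $x\in\{1,\dots,m\}$ is given by a real number $\sigma_x$, of either sign, and an interval $I_x$ of rows. The edges $(x,y)\to(x,y+1)$ have weight $0$. The edge $(x-1,y)\to(x,y)$ has weight $c_x(y)$, which is $\sigma_x$ for $y\in I_x$ and $0$ otherwise. Given vertices $s$ and $t$, return the maximum weight $d(s,t)$ of a path from $s$ to $t$.

**Theorem 6.** *For every integer $1\le h\le\log_2 n$, Problem 5 can be solved with preprocessing time $O(2^hh^4\,n^{1+3/h}\log^4 n)$ and query time $O(2^hh^3\log n)$.*

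The choice $h=\lceil\sqrt{\log\log n}\,\rceil$ gives the last row of Table 1. The choice $h=\lceil\sqrt{\log n}\,\rceil$ answers $n$ queries in $n\,2^{O(\sqrt{\log n})}$ total time. Finally, we determine the size of the core.

**Theorem 7.** *For every weighted sequence of length $n$, the core of $M$ has size $O(n\log n)$. There are sequences with positive weights for which it has size $\Omega(n\log n)$.*

### 1.3 Technical Overview

**Crossing one column.** By divide and conquer, we may assume that $s$ and $t$ lie on opposite sides of a fixed column $\ell$. Then
$$d(s,t)=\max_b\ \bigl(d(s,(\ell,b))+d((\ell,b),t)\bigr).$$
Each term has one end on a fixed line and is easy to evaluate. The task is to find the best of up to $n$ rows $b$. For one source $s$, grouping the targets by their best row gives a Voronoi diagram. We cannot afford such a diagram for every source. Planar oracles avoid this cost through pieces with small boundaries, but a strip with $k$ of our points can have $\Theta(k)$ relevant rows on its boundary.

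**Diagrams on shared subvectors.** The structures of [Kor26, KM26] build each distance vector from a prefix of one earlier vector and a suffix of another. We store these vectors as persistent trees of height $h$ and degree $B\approx n^{1/h}$. All the trees together have only $O(nBh^2)$ nodes.

The new idea is to give a Voronoi diagram to every *node* of these trees. Its sites are the at most $B$ children of the node, so each site is a whole subvector. Adding a constant to a vector does not change its diagram. One diagram therefore serves every source whose tree contains the node.

**Two children per node.** We locate a target by the method of [CGMW21], which we show to remain valid for these compound sites. For each cell we keep an optimal path to one of its rightmost vertices. A binary search among these paths leaves two candidate children. We explore both, and reach at most $2^h$ rows of the tree.

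**The core.** Joining a prefix to a suffix creates at most one new difference between adjacent entries. Counting joins therefore bounds the core, much as one counts pivots in multiple-source shortest paths [Kle05]. For the lower bound we use a lattice that looks the same at $\Theta(\log n)$ aspect ratios, each of which contributes $\Omega(n)$ core elements.

### 1.4 Open problems

**Polylogarithmic overhead.** We do not obtain $\widetilde O(n)$ preprocessing together with polylogarithmic query time. The obstacle is the branching into two children.

**Other uses of small cores.** Theorem 7 removes the main obstacle to using core-sparse multiplication with weights. It is natural to ask which parallel and dynamic algorithms for unweighted LIS now extend to weights.

## 2 Preliminaries

**Model.** We use a RAM with $O(\log n)$-bit words in which input reals can be added, subtracted and compared in constant time. Sums of weights in rectangles take $O(\log n)$ time after $O(n\log n)$ preprocessing, by a range tree with fractional cascading.

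**Paths.** We write $s=(s_x,s_y)$, and $s\le t$ if the inequality holds in both coordinates. If $s\not\le t$, then $d(s,t)=-\infty$. A *geodesic* is a path of maximum weight between its endpoints. The following Monge inequality is standard.

**Lemma 8.** *Let $s\le s'$ lie in one column and $t\le t'$ lie in one column. If $s'\le t$, then*
$$d(s,t)+d(s',t')\ge d(s,t')+d(s',t).$$

*Proof.* Take geodesics from $s$ to $t'$ and from $s'$ to $t$. If they were disjoint, the first would lie strictly below the second in every column, contradicting $t\le t'$. Exchange their parts after a common vertex. ∎

**Compression.** A row $p\ge1$ is a *break* of slab $x$ if exactly one of $p-1$ and $p$ belongs to $I_x$. A slab has at most two breaks. A *strip* is the subgrid between two columns. Its *compression* keeps only row $0$ and the breaks of its slabs. For a strip with $k$ slabs, this is a grid of size $2k+1$. Let $\lfloor v\rfloor$ be the vertex $v$ rounded down to a kept row.

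**Lemma 9.** *Let $s\le t$ lie in a strip. Then $d(s,t)$ equals the distance from $\lfloor s\rfloor$ to $\lfloor t\rfloor$ in the compression. If $(x,y)$ lies on a geodesic between them in the compression, then $(x,\max(y,s_y))$ lies on a geodesic from $s$ to $t$.*

*Proof.* A path is determined by the non-decreasing sequence of rows in which it crosses the slabs. Rounding these rows down preserves their order and the edge weights. Conversely, for a kept row $y\ge\lfloor s\rfloor_y$, the row $\max(y,s_y)$ rounds down to $y$. So the map $y\mapsto\max(y,s_y)$ turns a path from $\lfloor s\rfloor$ to $\lfloor t\rfloor$ into a path from $s$ to $t$ of the same weight. ∎

**Data structures.** Fix integers $B\ge2$ and $h$ with $B^h>n$. We keep the same $B$ and $h$ for all smaller grids. Our vectors are indexed by the rows, have entries in $\mathbb R\cup\{-\infty\}$, and are padded with $-\infty$ to length $B^h$. They are stored as persistent trees with path copying [DSST89].

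A *node* of height $j$ covers a fixed aligned interval of $B^j$ indices. A *handle* is either null, meaning that all its entries are $-\infty$, or a pointer to a node together with a real offset that is added to all entries of the node. A node of height $0$ has the single entry $0$. A node of height $j>0$ has $B$ *children*, which are handles for its $B$ subintervals. A vector is a handle of height $h$. We use three operations, none of which changes an existing node.

- **Read** returns an entry in $O(h)$ time.
- **Shift** adds a constant to all entries. It takes $O(1)$ time and creates no node.
- **Splice** of $u$ and $v$ at $k$ returns the vector equal to $u$ below index $k$ and to $v$ from index $k$ on. It takes $O(Bh)$ time and creates at most $h$ nodes.

To splice, create a node and copy into it the children of $u$ below the cut and the children of $v$ above it. Add to each copy the offset of the handle it came from. At most one pair of children straddles the cut, and this pair is spliced recursively.

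## 3 The reductions to Problem 5

**Chains.** Rank the points by $x$-coordinate, breaking ties by decreasing $y$-coordinate. Then rank them by $y$-coordinate, breaking ties by decreasing $x$-rank. This preserves chains, and binary search turns a query into a rectangle of ranks.

Give the point with ranks $(x,y)$ and weight $w$ the slab $x$, with $I_x=\{y\}$ and $\sigma_x=w$. Identify the point with the edge $(x-1,y)\to(x,y)$. The points on a path from $(x_1-1,y_1)$ to $(x_2,y_2)$ form a chain in $[x_1,x_2]\times[y_1,y_2]$, and every such chain lies on such a path. So the answer is the distance between these two vertices.

**Red and blue points.** We use two facts from [MPS26, Lemmas 14 and 15], also stated in [KM26, Section 2]. Coordinates can be replaced by distinct ranks, with red before blue in case of ties. After this, $\operatorname{mwcs}$ is the maximum, over all non-increasing staircases avoiding the points, of the red weight below the staircase plus the blue weight above it.

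Reflect the plane vertically, so that staircases become grid paths. Place the $x$-th point in slab $x$, between rows $p_x-1$ and $p_x$, where $p_x$ is its rank after the reflection. Set $I_x=[0,p_x-1]$. Let $\sigma_x$ be the weight of the point if it is red and minus its weight if it is blue.

A path now collects the signed weight of the points above it. For a rectangle $Q$ with corners $s\le t$, we get
$$\operatorname{mwcs}(X\cap Q)=d(s,t)+(\text{blue weight in }Q)-\sum_{s_x<x\le t_x,\ p_x>t_y}\sigma_x. \tag{1}$$
The last two terms are range sums.

## 4 Paths that start in a fixed column

Throughout this section the grid has size $n'\le n$. For a vertex $(x,y)$, let $F(x,y)$ be the vector with entries
$$F(x,y)[a]=d((0,a),(x,y)).$$
We first compute these vectors implicitly. The construction is a variant of those in [Kor26, KM26], organized as a Fenwick tree [Fen94] of degree $B$.

The *parent* $y^-$ of a row $y\ge1$ is obtained by setting the lowest nonzero base-$B$ digit of $y$ to zero. The *ancestors* of $y$ are the at most $h+1$ rows $y,y^-,\dots,0$. A slab *touches* $y$ if it has a break in $(y^-,y]$. No slab touches row $0$. Let $\lambda(x,y)$ be the last slab among $1,\dots,x$ that touches $y$, or $0$ if there is none. With $\lambda=\lambda(x,y)$, put
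$$H(x,y)=\sum_{i\le x}c_i(y),\qquad E(x,y)=F(\lambda,y)+H(x,y)-H(\lambda,y).$$

**Lemma 10.** *We have $F(x,0)=E(x,0)$, and for $y\ge1$,*
$$F(x,y)=\max\{F(x,y^-),\ E(x,y)\}. \tag{2}$$
*If slab $x$ touches $y$ and $p$ is its highest break with $p\le y$, then*
$$F(x,y)=\max\{F(x,p-1),\ F(x-1,y)+c_x(y)\}. \tag{3}$$
*All maxima are taken entry by entry.*

*Proof.* The claim for row $0$ is immediate. Every finite entry on the right of (2) or (3) is the weight of a path to $(x,y)$, so it remains to prove the upper bounds.

For (2), assume $\lambda<x$, since otherwise $E(x,y)=F(x,y)$. Each of the slabs $\lambda+1,\dots,x$ has constant weight on the rows $y^-,\dots,y$. Consider a path to $(x,y)$ that leaves column $\lambda$ in row $z$. If $z\ge y^-$, it may instead climb to $(\lambda,y)$ and follow row $y$ with no change in weight. If $z<y^-$, lowering all its higher rows to $y^-$ gives a path to $(x,y^-)$ of the same weight.

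For (3), a path crosses slab $x$ either below row $p$ or in one of the rows $p,\dots,y$. All the latter have weight $c_x(y)$. ∎

**Lemma 11.** *Suppose that $F(x,y)=\max\{F(x,y'),v\}$ for some $y'<y$ and some vector $v$. Then $F(x,y)$ is a splice of $F(x,y')$ and $v$, at an index that can be found with $O(\log n)$ reads.*

*Proof.* For $a\le y'$, the difference $F(x,y)[a]-F(x,y')[a]$ is non-negative. By Lemma 8 it is non-decreasing in $a$. It is positive exactly when $v[a]>F(x,y')[a]$. For $a>y'$ we have $F(x,y')[a]=-\infty$. So we find the first $a\le y'$ with $v[a]>F(x,y')[a]$ by binary search and splice there. If there is none, we splice at $y'+1$. ∎

**Lemma 12.** *With $O(n'Bh)$ shifts and splices, and in $O(n'B^2h^2\log n)$ time, we can store a collection of vectors with the following property. For any vertex $t$, we can find in $O(h^2)$ time at most $h+1$ shifts of stored vectors whose maximum is $F(t)$. The collection has $O(n'Bh^2)$ nodes.*

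*Proof.* Start with the null vector and the vector that is zero on all rows. Their splice at $y+1$ is $F(0,y)$. We store these vectors, and also $F(x,y)$ whenever $x$ touches $y$. Every $E(x,y)$ is then a shift of a stored vector.

With each stored $F(x,y)$ we keep $H(x,y)$ and, if $y\ge1$, the difference $H(x,y)-H(x,y^-)$. This difference changes only at slabs that touch $y$. We also tabulate $H(x,0)$. Hence any $H(x,y)$ is obtained in constant time from $H(x,y^-)$ and the record for $(\lambda(x,y),y)$.

Process the slabs from left to right. For slab $x$, let $U$ consist of the rows it touches and the ancestors of $p-1$ for each of its breaks $p$. If $y^-<p\le y$, then $p-1$ agrees with $y$ in all digits above the lowest nonzero digit of $y$. Thus $y^-$ is an ancestor of $p-1$, and $U$ is closed under taking parents. Such a row $y$ is determined by $p$ and by the position and value of its lowest nonzero digit, so $|U|=O(Bh)$.

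We make two passes over $U$, both in increasing order. The first computes $F(x-1,y)$ by (2). The second computes $F(x,y)$, by (3) if $x$ touches $y$ and by (2) otherwise. Row $0$ needs only a shift. All operands are available when they are needed. By Lemma 11, each step is one shift and one splice, and takes $O(Bh+h\log n)$ time.

Finally, for each row we put the slabs touching it into a trie of degree $B$ and height $h$. For every digit, a trie node records the largest key under a smaller digit. The tries take $O(n'B^2h^2)$ time to build and return $\lambda(x,y)$ in $O(h)$ time. By (2), $F(x,y)$ is the maximum of $E(x,y')$ over the ancestors $y'$ of $y$, which gives the query. ∎

We also need information about the geodesics themselves.

**Lemma 13.** *Suppose that at most one horizontal edge in each row is marked. After $O(n'B^2h^2\log n)$ preprocessing time, the following query takes $O(h^2)$ time. Given $s\le t$ with $s_x=0$, return $d(s,t)$ and, for some geodesic from $s$ to $t$, its last marked edge or the fact that it has none.*

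*Proof.* Each finite entry of a vector in Lemma 12 is the weight of a specific path. The initial paths are vertical. A shift appends one horizontal segment to all paths of a vector. A splice selects paths and possibly extends them upwards.

Give each handle an optional label, and let the label of an entry be the first label on the way from the root to that entry. If the segment appended by a shift contains a marked edge, which is a constant-time test, make that edge the label of the new handle. When a splice copies children from a labelled handle, it overwrites their labels with that label. Then the label of every entry is the last marked edge of its path.

A query reads entry $s_y$ of the at most $h+1$ shifted vectors for $t$ and returns the largest value with its label. ∎

A *probe* $(s,t,x)$, where $s\le t$ and $0=s_x\le x\le t_x$, asks for a vertex of column $x$ that lies on some geodesic from $s$ to $t$. Different probes may use different geodesics.

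**Lemma 14.** *After $O(n'B^3h^3\log n)$ preprocessing time, a probe takes $O(h^3)$ time.*

*Proof.* If $x=0$ or $x=t_x$, return $s$ or $t$. This covers grids with at most one slab.

Otherwise, divide the $m$ slabs into at most $B$ strips of at most $\lceil m/B\rceil$ slabs each. For every column $c$ separating two strips, apply Lemma 13 with the edges of slab $c$ marked. This answers probes at column $c$. Preprocess the compression of each strip recursively, and tabulate the rounding of rows for it. The recursion has depth at most $h$, and the grids at each depth have total size $O(n')$. The preprocessing bound follows.

For a probe, take the strip $[c,c']$ with $c\le x<c'$. If $t_x>c'$, replace $t$ by the answer to $(s,t,c')$. Then, if $c>0$, replace $s$ by the answer to $(s,t,c)$. Any geodesic between the new endpoints extends to a geodesic between the old ones. The new endpoints lie in the strip, with $s$ in its first column, so we recurse using Lemma 9. Each level takes $O(h^2)$ time. ∎

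## 5 The data structure for Problem 5

In this section we prove Theorem 6. Set $B=\lceil(n+1)^{1/h}\rceil$, so that $B=O(n^{1/h})$ and $h\log B=O(\log n)$.

Fix a grid of size $n'\le n$ and a column $\ell$. A *source* is a vertex with $x\le\ell$, and a *target* is a vertex with $x\ge\ell$. Apply Lemmas 13 and 14 to the part on the right of $\ell$. For a vector $u$ and a target $t$, define
$$\langle u,t\rangle=\max_b\ \bigl(u[b]+d((\ell,b),t)\bigr).$$
The same notation applies to nodes and handles, whose entries outside their intervals are taken to be $-\infty$. For a source $s$, let $A(s)[b]=d(s,(\ell,b))$. Then $d(s,t)=\langle A(s),t\rangle$.

Turning the left part by $180^\circ$ and reversing its edges gives a grid whose first column is $\ell$. Apply Lemma 12 to this grid. We obtain $O(n'Bh^2)$ nodes, each covering an interval of rows, and every $A(s)$ is the maximum of at most $h+1$ shifted stored vectors. It remains to evaluate $\langle\nu,t\rangle$ quickly for each of these nodes $\nu$.

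**The diagram of a node.** Let $\nu$ be a node of positive height with a finite entry, and let $b_0$ be the lowest row with such an entry. The value $\langle\nu,t\rangle$ is finite exactly when $t_y\ge b_0$, and we consider only these targets. The *sites* of $\nu$ are its children $u_1,\dots,u_q$ that have a finite entry, including their offsets, listed from bottom to top. The *owner* of $t$ is the smallest $i$ that maximizes $\langle u_i,t\rangle$.

**Lemma 15.**

(a) *Within a column, owners are non-decreasing from bottom to top.*

(b) *If $i$ owns $t$ and row $b$ attains $\langle u_i,t\rangle$, then $i$ owns every vertex of every geodesic from $(\ell,b)$ to $t$.*

*Proof.* (a) Suppose that $t$ lies below $t'$ in one column, $j$ owns $t$, $i$ owns $t'$, and $i<j$. Let $b$ attain $\langle u_i,t'\rangle$ and let $b'$ attain $\langle u_j,t\rangle$. The sites cover disjoint intervals in increasing order, so $b<b'$. Lemma 8 gives
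$$\langle u_i,t\rangle+\langle u_j,t'\rangle\ge\langle u_i,t'\rangle+\langle u_j,t\rangle.$$
But ownership gives $\langle u_i,t\rangle<\langle u_j,t\rangle$ and $\langle u_j,t'\rangle\le\langle u_i,t'\rangle$, a contradiction.

(b) Let $v$ lie on such a geodesic. Then $\langle u_i,t\rangle\le\langle u_i,v\rangle+d(v,t)$. For every $j$ we also have $\langle u_j,t\rangle\ge\langle u_j,v\rangle+d(v,t)$. Therefore
$$\langle u_j,v\rangle-\langle u_i,v\rangle\le\langle u_j,t\rangle-\langle u_i,t\rangle.$$
The right side is at most zero, and it is negative if $j<i$. So $i$ owns $v$. ∎

For each $i$ that owns a target, let $\tau_i$ be the last column in which it owns one. By Lemma 15(b), it owns a vertex in exactly the columns $\ell,\dots,\tau_i$. We say that $i$ is *alive* in these columns. The *diagram* of $\nu$ consists of the following data, of total size $O(B^2)$:

- the row $b_0$;
- for each such $i$, a vertex $t_i$ that it owns in column $\tau_i$, and a row $b_i$ attaining $\langle u_i,t_i\rangle$;
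- the sorted values $\tau_i$, each with the sorted array of sites alive in that column.

**Lemma 16.** *Given the diagrams of $\nu$ and of all nodes below it, we can compute $\langle\nu,t\rangle$, and a row attaining it if it is finite, in $O(2^hh^3\log B)$ time.*

*Proof.* For height $0$, this is one query to Lemma 13. If $\nu$ has no finite entry or $t_y<b_0$, the value is $-\infty$.

Otherwise, a binary search among the $\tau_i$ gives the array $i_1<\dots<i_k$ of sites alive in column $t_x$. It contains the owner of $t$. Let $v_j$ be the answer to the probe $((\ell,b_{i_j}),t_{i_j},t_x)$. By Lemma 15(b), $i_j$ owns $v_j$. By Lemma 15(a), the vertices $v_1,\dots,v_k$ appear in this order from bottom to top. We can therefore locate $t$ among them with $O(\log B)$ probes.

Apply Lemma 15(a) once more. If $t$ is below $v_1$, its owner is $i_1$. If $t$ is at or above $v_k$, its owner is $i_k$. Otherwise $t$ lies between some $v_j$ and $v_{j+1}$, and its owner is $i_j$ or $i_{j+1}$.

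We evaluate these at most two children recursively, add their offsets, and return the better result. Fewer than $2^{h+1}$ nodes are visited, and each takes $O(h^3\log B)$ time. ∎

**Lemma 17.** *All diagrams can be built in $O(n'B^3\,2^hh^4\log^3 n)$ time.*

*Proof.* Process the nodes by increasing height. When we reach $\nu$, its sites and the row $b_0$ are known from its children, and Lemma 16 applies to every child. So the owner of a target can be computed with at most $B$ evaluations.

By Lemma 15(a), a binary search over the rows finds a vertex owned by $i$ in a given column, or shows that there is none. The columns in which $i$ is alive form a prefix of the target columns. An outer binary search over the columns therefore finds $\tau_i$ and $t_i$, and one more evaluation gives $b_i$.

This takes $O(B^2\log^2 n)$ evaluations per node. Multiplying by the $O(n'Bh^2)$ nodes and by the time in Lemma 16, and using $h\log B=O(\log n)$, gives the bound. ∎

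*Proof of Theorem 6.* For a source $s$ and a target $t\ge s$, apply Lemma 16 to each of the at most $h+1$ vectors whose maximum is $A(s)$. The largest result is $d(s,t)$, and the row $b$ attaining it gives a vertex $(\ell,b)$ on a geodesic from $s$ to $t$. This takes $O(2^hh^3\log n)$ time.

To handle all pairs, start with the whole grid. For a strip $[\alpha,\beta]$, build the structure above on its compression, with $\ell=\lfloor(\alpha+\beta)/2\rfloor$. Then recurse on $[\alpha,\ell-1]$ and $[\ell+1,\beta]$. The compressions have total size $O(n\log n)$. The cost of Lemma 17 dominates those of Lemmas 12–14, so preprocessing takes $O(2^hh^4n^{1+3/h}\log^4 n)$ time.

A query with $s\le t$ descends to the first strip for which $s_x\le\ell\le t_x$. This strip contains both vertices. We round their rows by binary search and apply Lemma 9. These steps add $O(\log n)$ time. ∎

## 6 The size of the core

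In this section we prove Theorem 7.

**Upper bound.** Use the grid for chains from Section 3, with values as slabs and positions as rows. Then $M[a,b]=F(n,b)[a]$. Run Lemma 12 with $B=2$ and $h=\lceil\log_2(n+1)\rceil$, and then compute every $F(n,b)$ by (2), in increasing order of $b$. This uses $O(n\log n)$ splices in total.

Fix $a$, and let $\kappa_a$ be the number of splices at index $a+1$. Call $u[a+1]-u[a]$ the *slope* of a vector $u$, provided that both entries are finite. The two starting vectors have only the slope $0$ between them. A shift preserves the slope. A splice at any index other than $a+1$ takes both entries from one operand. Hence at most $\kappa_a+1$ different slopes ever occur.

By Lemma 8, the slope of $F(n,b)$ is non-decreasing for $b\ge a+1$. It therefore changes at most $\kappa_a$ times. These changes are exactly the core elements $(a,b)$, so the core has size at most $\sum_a\kappa_a=O(n\log n)$.

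**Lower bound.** Let $\gamma=(3+\sqrt5)/2$, so that $\gamma+1/\gamma=3$ and $\gamma-1/\gamma=\sqrt5$. We use the classical golden-ratio lattice $\Lambda$, generated by $e=(1,1)$ and $f=(\gamma,1/\gamma)$. No two of its points share a coordinate. The map $(x,y)\mapsto(\gamma x,y/\gamma)$ sends $e$ to $f$ and $f$ to $3f-e$, so it permutes $\Lambda$. For a point $(x,y)=ie+jf$ we have
$$i=\frac{\gamma y-x/\gamma}{\sqrt5},\qquad j=\frac{x-y}{\sqrt5},\qquad i+j=\frac{x+\gamma y}{\gamma+1}. \tag{4}$$

Call the integer $i+j$ the *level* of the point. By (4), every step of a chain raises the level. A lattice vector of level $1$ has the form $(1+(\gamma-1)j,\ 1-(1-1/\gamma)j)$, and both coordinates are positive only for $j\in\{0,1\}$. So a step that raises the level by exactly one is $e$ or $f$. Within a level, a point is higher when $j$ is smaller, or equivalently when $i$ is larger.

Let $P=\Lambda\cap([0,N]\times[0,1])$, read as a sequence in order of $x$. A power of the map above makes this rectangle a square up to a constant factor, so $|P|=\Theta(N)$. Give $(x,y)$ the weight $1+\eta y$, where $0<\eta<1/|P|$. An optimal chain then has as many points as possible and, subject to this, the largest sum of $y$-coordinates.

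Fix a power $T$ of $\gamma$ between a sufficiently large constant and $\sqrt N/3$. Rescale by $(x,y)\mapsto(x/T,Ty)$. The point set becomes $\Lambda\cap([0,N/T]\times[0,T])$, with weights $1+\eta y/T$. Its $x$-range contains $\Omega(N/T^2)$ disjoint windows $[X,X+4T]$. We show that each window gives $\Omega(T^2)$ core elements.

Let $L\in[X,X+T]$ and $R\in[X+3T,X+4T]$. Among the lattice points with $x\ge L$ and $y\ge0$, let $p=p(L)$ be the highest one of minimum level. Among those with $x\le R$ and $y\le T$, let $q=q(R)$ be the highest one of maximum level. The level is a positive combination of $x$ and $y$, so $p$ and $q$ lie within constant distance of $(L,0)$ and $(R,T)$. In particular, both belong to the point set.

Since $2T\le R-L\le4T$ and $4<\gamma^2$, equation (4) gives $i(q)>i(p)$ and $j(q)>j(p)$. Consider the chain from $p$ to $q$ that takes all its $e$-steps first and then all its $f$-steps. It has a point on every level that occurs in $[L,R]\times[0,T]$, so it is a longest chain there.

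Any other longest chain starts on the level of $p$, ends on the level of $q$, and uses only the steps $e$ and $f$. By the choice of $p$ and $q$, all its points satisfy $j\ge j(p)$ and $i\le i(q)$. On every level, our chain meets one of these bounds with equality, so its point is at least as high. Our chain is therefore optimal. The sum of its $y$-coordinates is
$$\sum_{i=i(p)}^{i(q)}\Bigl(i+\frac{j(p)}{\gamma}\Bigr)+\sum_{j=j(p)+1}^{j(q)}\Bigl(i(q)+\frac j\gamma\Bigr).$$
Its number of points is one more than the difference between the levels of $q$ and $p$. Collecting the terms that depend only on $p$ or only on $q$, we can write its weight as
$$G(p)+G'(q)-\frac\eta T\Bigl(1-\frac1\gamma\Bigr)\,j(p)\,i(q). \tag{5}$$

By (4), $j(p(L))=L/\sqrt5+O(1)$. So this value changes $\Omega(T)$ times as $L$ increases through its range, each time because $L$ passes an element of the sequence. Likewise, $i(q(R))=(\gamma T-R/\gamma)/\sqrt5+O(1)$ changes $\Omega(T)$ times, each time because $R$ reaches an element.

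Take one change of each kind, at the elements in positions $a$ and $b+1$. In $M[a,b]+M[a+1,b+1]-M[a,b+1]-M[a+1,b]$, the terms $G$ and $G'$ of (5) cancel. What remains is a nonzero multiple of the product of the two changes. Thus $(a,b)$ is in the core.

Each $T$ therefore gives $\Omega(N)$ core elements. In the original coordinates, the elements $a$ and $b+1$ have horizontal distance in $[2T^2,4T^2]$. These intervals are disjoint for different powers $T$ of $\gamma$. There are $\Theta(\log N)$ choices of $T$, so the core has size $\Omega(N\log N)$. To obtain length exactly $n$, choose $N=\Theta(n)$ with $|P|\le n$ and append arbitrary elements. ∎

## 7 Assembling the results

*Proof of Theorem 1.* Apply Theorem 6 with $h=\lceil4/\varepsilon\rceil$ to the grid for chains from Section 3.

For reporting, mark the edges that represent points. Each row has at most one. Apply Lemma 13 to the right part and to the turned left part of every compressed strip. A query gives a vertex $(\ell,b)$ on a geodesic. Find the last marked edge on a geodesic from $(\ell,b)$ to $t$, output its point, replace $t$ by the tail of the edge, and repeat until there is no marked edge. The left part is symmetric. Each point takes $O(h^2)=O(1)$ time. ∎

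*Proof of Corollary 2.* List the matching pairs in $O(n\log n+\mu)$ time by sorting the letters. Common subsequences of two substrings correspond to chains of matching pairs in a rectangle. Apply Theorem 1, noting that $\mu\le n^2$. ∎

*Proof of Theorem 3.* Combine (1) with Theorem 6, again for $h=\lceil4/\varepsilon\rceil$. ∎

*Proof of Corollary 4.* Identify the circle with $\mathbb R/\mathbb Z$. Write the ends of the query chord as $\varphi<\theta<\varphi+1$, with $\varphi\in[0,1)$. The *gaps* of an object are the maximal open arcs of the circle that it does not meet.

We use the following result of [KM26, Sections 3 and 4], with translated coordinates. An object misses the chord exactly when $\varphi$ and $\theta$ lie in the same gap. Every other object has a red and a blue *corner*, both with the weight of the object. If $\varphi$ lies in a gap $(p,q)$, the red corner is $(q,-p-1)$. If $\theta$ lies in a gap $(p,q)$, the blue corner is $(p,-q)$. A corner for which there is no such gap is *free*. The maximum weight of a clique among the objects met by the chord is
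$$\operatorname{mwcs}(\text{non-free corners})+w(\text{free corners})-w(\text{objects met}).$$

For every gap, and each of its three lifts $(p,q)$ to the real line with $p\in[-1,2)$, put a red point $(q,-p-1)$ and a blue point $(p,-q)$ into a set $\Pi$. This set has $O(N)$ points. Let $Q=[\varphi,\theta]\times[-\varphi-1,-\theta]$.

The blue point lies in $Q$ exactly when $\varphi<p<\theta<q<\varphi+1$. This holds for one lift if the gap contains $\theta$ but not $\varphi$, and for none otherwise. The red point lies in $Q$ exactly when $p<\varphi<q<\theta<p+1$, which likewise selects the gaps containing $\varphi$ but not $\theta$. So $\Pi\cap Q$ is the set of non-free corners.

Every object met by the chord has one blue corner, free or not. The answer is therefore $\operatorname{mwcs}(\Pi\cap Q)$, minus the blue weight in $\Pi\cap Q$, plus the weight of the objects containing $\varphi$. Theorem 3 gives the first term, and a range sum gives the second. The third is tabulated between consecutive endpoints and found by binary search. ∎
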